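# Discrete bubbletons and isothermic tori by separation of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Leschke and Ogata reduced the closing problem for Darboux transforms of discrete isothermic nets to a single curvature line. They then obtained closed-form discrete isothermic cylinders, constant mean curvature (cmc) cylinders and isothermic tori. We give an elementary proof of these results from the definitions. The key fact is that every Darboux transform of an orthogonal sum of polygons $x_m+y_n$ has the form $x_m+y_n-2(X_m+Y_n)/(u_m+v_n)$, where $(X,u)$ and $(Y,v)$ solve two independent real linear recurrences. For a regular polygon the recurrence is a rotation of the plane.

## 1. Introduction

**Previous results.** Discrete isothermic nets are due to Bobenko and Pinkall [BP], and their Darboux transforms to Hertrich-Jeromin, Hoffmann and Pinkall [HHP]. Building on [CLO1], Cho, Leschke and Ogata [CLO] proved a two-part result:

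- A Darboux transform of a periodic net closes if and only if one of its curvature lines does [CLO, Theorem 3.5].
- At explicit parameters, all Darboux transforms of discrete circular cylinders and of suitable homogeneous tori close, and they have closed forms [CLO, §4]. They include discrete versions of the cmc bubbletons [SW] and of Bernstein's tori [Be].

These are Theorems 1 and 2 below. Other constructions of discrete isothermic tori have appeared since [HS, LPR], but I know of no other proof of these results.

The construction in [CLO] rests on the flat quaternionic connections of [HJ]. It solves a second-order quaternionic recurrence along a circle and compares four multipliers. For each surface it then solves a recurrence in the other direction, matches the two solutions and forms a quaternionic quotient. Quoted theorems show that the results are isothermic, have constant mean curvature, or lie in $S^3$.

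**What is new.** Proposition 3 separates the variables for the orthogonal sum of any two polygons. This simplifies the proof in four ways.

- No connections, monodromy matrices or matching are needed.
- One planar rotation (Lemma 4) serves for circles, cylinders and both directions of the tori.
- The formulas have real denominators, and we know exactly when they are defined.
- Isothermicity, constant mean curvature and containment in $S^3$ each take a few lines to prove. No outside theorem is used.

The original proof of the reduction theorem is already a short induction. Ours uses the same uniqueness principle, applied once, and needs only one vertex to close. The substantial simplification is in Theorem 2.

**Sources of ideas.** Equation (1) and the formula for the Christoffel transform of a Darboux transform go back to [HHP]. Additive separation is known for the smooth cylinder; see [CFT] and [CF, Theorem 2.1]. The use of a polygon $X$ parallel to $x$ comes from the discrete Ribaucour transformation [KS, Do]. The first integral in Lemma 4 is in the spirit of the conserved quantities of [BHRS].

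## 2. Definitions and statements

Identify $\mathbb R^4$ with the quaternions $\mathbb H=\mathbb C\oplus j\mathbb C$, with $\langle a,b\rangle=\operatorname{Re}(a\bar b)$ and $\mathbb R^3=\operatorname{Im}\mathbb H$. A *polygon* is a map from an interval of $\mathbb Z$ to $\mathbb H$ with nonzero edges. A *net* is such a map on a product of two intervals, each with at least two points.

On an oriented edge, write $z,z'$ for the initial and final values of a function, and put
$$\Delta z=z'-z,\qquad z^\circ=\tfrac12(z+z').$$
Every bilinear product satisfies $\Delta(gh)=g^\circ\,\Delta h+\Delta g\,h^\circ$.

Edges carry nonzero real *labels* $\delta$, equal on opposite edges of each face. In [CLO], $\delta$ is written $1/\mu$. Put $\operatorname{cr}(a,b,c,d)=(a-b)(b-c)^{-1}(c-d)(d-a)^{-1}$. A net $f$ is *isothermic* if on each face
$$\operatorname{cr}(f_{m,n},f_{m+1,n},f_{m+1,n+1},f_{m,n+1})=\frac{\delta(m\text{-edge})}{\delta(n\text{-edge})}.$$

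Put $\omega=\delta\,(\Delta f)^{-1}$. A *Christoffel transform* of $f$ is a net $f^*$ with $\Delta f^*=\omega$. An isothermic net in $\mathbb R^3$ has *constant mean curvature* $H$ if it has a Christoffel transform in $\mathbb R^3$ with $|f-f^*|^2=1/H^2$.

A *Darboux transform* of a net or polygon $f$, with parameter $\nu\in\mathbb R$, is a map $\hat f=f+T$ into $\mathbb H$, with $T$ nowhere zero, such that $\operatorname{cr}(f,f',\hat f',\hat f)=\nu\delta$ on every oriented edge. This cross-ratio equals $\Delta f\,T'^{-1}\Delta\hat f\,T^{-1}$, so the condition is
$$\Delta\hat f=\nu\,T'\omega\,T. \tag{1}$$

**Throughout, we assume $\nu\delta\notin\{0,1\}$ on every edge.** The value $\nu=0$ gives only constant maps. The condition $\nu\delta\ne1$ is implicit in [CLO], whose connection is otherwise singular, and it cannot be dropped (Remark 1).

**Theorem 1 (reduction).** *Let $f$ be an isothermic net with period $P$ in $m$. A Darboux transform $\hat f$ has period $P$ in $m$ if and only if $\hat f_{m_0+P,n_0}=\hat f_{m_0,n_0}$ for one vertex $(m_0,n_0)$. In particular, it has period $P$ if and only if one of its $m$-lines does.*

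Call a triple of positive integers $(M,\rho,k)$ a *mode* if $M\ge3$, $k<\rho M/2$ and $k\ne\rho$. For a mode and real constants $a,b,\gamma$, put
$$s=\frac{\tan(k\pi/\rho M)}{\tan(\pi/M)},\qquad \theta_m=\frac{2\pi km}{\rho M}+\gamma,\qquad K=s^2\big(a^2-(1-s^2)b^2\big),$$
$$Z_m=a+b(\cos\theta_m-is\sin\theta_m),\qquad u_m=a+(1-s^2)\,b\cos\theta_m. \tag{2}$$
Both sequences have period $\rho M$. Also $s>1$ if $k>\rho$, and $0<s<1$ if $k<\rho$.

In each parametrisation below, the constants must be such that the numerator never vanishes. We will see that the denominator then never vanishes either.

**Theorem 2 (closed forms).**

**(a) Circles.** *Let $x_m=jp\,e^{2\pi im/M}$, with $M\ge3$ and $p\in\mathbb R\setminus\{0\}$, have the constant label $4A\sin^2(\pi/M)$. All its Darboux transforms with parameter $\nu$ have period $\rho M$ if and only if $4A\nu=1-s^2$ for some mode $(M,\rho,k)$. They are then exactly*
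$$x_m-2\,\frac{x_mZ_m+Y}{u_m+v},\qquad Y\in\mathbb C,\quad v\in\mathbb R,\quad v^2+\frac{1-s^2}{p^2}|Y|^2=K.$$

**(b) Nets of revolution.** *Let $f_{m,n}=jp_ne^{2\pi im/M}+iq_n$, with real $p_n,q_n$ and label $4\sin^2(\pi/M)$ on $m$-edges. For each mode $(M,\rho,k)$, all Darboux transforms with $4\nu=1-s^2$ have period $\rho M$ in $m$.*

**(c) Isothermic cylinders.** *In (b), take $p_n=1$. Put $x_m=je^{2\pi im/M}$ and $\kappa=\sqrt{s^2-1}\in\mathbb C$, and define*
$$R_0=1,\qquad \frac{R_{n+1}}{R_n}=\frac{2+\kappa(q_{n+1}-q_n)}{2-\kappa(q_{n+1}-q_n)}.$$
*For $q_n=n/N$ this means $R_n=\big(\frac{2N+\kappa}{2N-\kappa}\big)^n$. The Darboux transforms with $4\nu=1-s^2$ are isothermic, and they are exactly*
$$\hat f_{m,n}=f_{m,n}-2\,\frac{x_mZ_m+C+i\kappa^{-1}(B_+R_n-B_-R_n^{-1})}{u_m+B_+R_n+B_-R_n^{-1}}, \tag{3}$$
*where $4B_+B_--\kappa^2C^2=K$. Here $C$ is real, and $B_\pm$ are real if $k>\rho$ and complex conjugate if $k<\rho$. The transform lies in $\mathbb R^3$ if and only if $C=0$.*

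**(d) Cmc cylinders.** *In (c), let $C=0$ and $f^*_{m,n}=-x_m+iq_n$. The condition $|\hat f-f^*|^2=4-1/\nu$, by which [HHP] and [CLO] select the cmc transforms, holds at a vertex if and only if $a=0$. Every such transform has constant mean curvature $\frac12$. There are none if $k<\rho$. If $k>\rho$, they are two translates of $f$ and the bubbletons*
$$\hat f_{m,n}=f_{m,n}-\frac{4x_m(\cos\theta_m-is\sin\theta_m)+2is\,(S_n-S_n^{-1})}{\kappa s\,(S_n+S_n^{-1})-2\kappa^2\cos\theta_m}, \tag{4}$$
*where $S_n=BR_n$, and $\gamma\in\mathbb R$ and $B\in\mathbb R\setminus\{0\}$ are arbitrary.*

**(e) Isothermic tori.** *Take modes $(M,\rho,k)$ and $(N,\tilde\rho,\tilde k)$ with $(s-1)(\tilde s-1)<0$. Tildes mark all data of the second mode. Define $\nu$ and $p,q>0$ by*
$$4\nu=\tilde s^2-s^2,\qquad p^2=\frac{1-s^2}{4\nu},\qquad q^2=\frac{\tilde s^2-1}{4\nu},$$
*so that $p^2+q^2=1$. Let $x_m=jp\,e^{2\pi im/M}$ and $y_n=q\,e^{2\pi in/N}$, with labels $|\Delta x|^2$ and $-|\Delta y|^2$. The Darboux transforms of $x_m+y_n$ with parameter $\nu$ are exactly*
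$$\hat f_{m,n}=x_m+y_n-2\,\frac{x_mZ_m+y_n\tilde Z_n}{u_m+\tilde u_n},\qquad K=\tilde K. \tag{5}$$
*They are isothermic, with periods $\rho M$ and $\tilde\rho N$. Such a torus lies in the unit sphere $S^3$ if and only if one of its vertices does, and if and only if $s^2a=\tilde s^2\tilde a$.*

## 3. Proof of Theorem 1

Since $\Delta\hat f=\Delta f+T'-T$, equation (1) reads
$$T'(1-\nu\omega T)=T-\Delta f. \tag{6}$$
The bracket is nonzero, for otherwise $T=\Delta f$ and $1=\nu\omega T=\nu\delta$. So a Darboux transform is determined by $\nu$ and its value at one vertex.

The shift $m\mapsto m+P$ preserves $f$, hence its cross-ratios, hence its labels. So $\hat f_{m+P,n}$ is a Darboux transform with the same parameter. It therefore equals $\hat f_{m,n}$ everywhere if it does so at one vertex. The converse is trivial. ∎

## 4. Separation of variables

Let $E\subset\mathbb H$ be a real subspace, $x$ a polygon in $E$, and $y$ a polygon in $E^\perp$. The faces of $f_{m,n}=x_m+y_n$ are rectangles. As $\Delta x\,(\Delta y)^{-1}$ is imaginary, their cross-ratios are
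$$\big(\Delta x\,(\Delta y)^{-1}\big)^2=-|\Delta x|^2/|\Delta y|^2.$$
So $f$ is isothermic with labels $|\Delta x|^2$ and $-|\Delta y|^2$, and $f^*=\bar x-\bar y$ is a Christoffel transform. We also allow $y$ to be a single point, so that $f$ is a polygon.

**Proposition 3.** *Put $\lambda=4\nu$. The Darboux transforms of $f$ with parameter $\nu$ are exactly the maps*
$$\hat f_{m,n}=x_m+y_n-2\,\frac{X_m+Y_n}{u_m+v_n},$$
*where $(X_m,u_m)\in E\times\mathbb R$ and $(Y_n,v_n)\in E^\perp\times\mathbb R$ satisfy*
$$\Delta X=u^\circ\Delta x,\qquad \Delta u=\lambda\langle X^\circ,\Delta x\rangle, \tag{7}$$
$$\Delta Y=v^\circ\Delta y,\qquad \Delta v=-\lambda\langle Y^\circ,\Delta y\rangle, \tag{8}$$
$$u^2-\lambda|X|^2=v^2+\lambda|Y|^2, \tag{9}$$
*and $X_m+Y_n$ never vanishes. Given (7) and (8), both sides of (9) are constant. Each $\hat f=f+T$ is isothermic with the labels of $f$, and has the Christoffel transform $\hat f^*=f^*+(\nu T)^{-1}$.*

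*Proof.* Exchanging $(x,X,u,\nu)$ with $(y,Y,v,-\nu)$ preserves the formula for $\hat f$, the system (7)–(9) and equation (1). So it suffices to compute on $m$-edges.

By (7),
$$\Delta(u^2)=2u^\circ\Delta u=2\lambda\langle X^\circ,\Delta X\rangle=\lambda\,\Delta|X|^2,$$
so each side of (9) is constant. Put $W=X+Y$ and $w=u+v$. Then (9) says
$$\lambda|W|^2=w\,(u-v). \tag{10}$$
In particular, $W\ne0$ implies $w\neq0$.

*The formula gives a Darboux transform.* On an $m$-edge put $e=\Delta x$, so that $\omega=\bar e$. Since $Y\perp e$, we have $W'=W+u^\circ e$ and $\Delta w=\lambda\langle W^\circ,e\rangle$. Hence
$$W'\bar e+e\bar W=2\langle W,e\rangle+u^\circ|e|^2=2\langle W^\circ,e\rangle=2\Delta w/\lambda.$$
Multiply on the right by $\lambda W$, and use (10) and $u-v=2u^\circ-w'$:
$$\lambda W'\bar eW=2\Delta w\,W-w(u-v)e=ww'e-2wW'+2w'W.$$
If $ww'\neq0$, dividing by $ww'$ gives exactly (1) for $T=-2W/w$.

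*Every Darboux transform $f+T$ arises in this way.* At one vertex set
$$X+Y=-T,\qquad u=1+\nu|T|^2,\qquad v=1-\nu|T|^2.$$
Then (9) and $T=-2W/w$ hold there. With $t=\nu|e|^2\ne1$, eliminating $X'$ from (7) gives
$$(1-t)u'=(1+t)u+\lambda\langle X,e\rangle.$$
So these initial values extend uniquely to solutions of (7)–(9).

Suppose that $w\neq0$ and $T=-2W/w$ at the start of an edge. Then $u-v=\nu|T|^2w$ by (10), so
$$(1-t)w'=w+t(u-v)+\lambda\langle W,e\rangle=w\,|1-\nu\bar eT|^2.$$
The last factor is the squared norm of the nonzero bracket in (6). Thus $w'\ne0$. By the previous step $-2W'/w'$ solves (6), so it equals $T'$. By induction, $w\ne0$ and $T=-2W/w$ everywhere. Finally $W\neq0$ because $T\ne0$.

*Isothermicity.* Number the vertices of a face $1,2,3,4$. By (1), we have $\hat f_g-\hat f_h=\nu T_g(f^*_g-f^*_h)T_h$ for $g\in\{1,3\}$ and $h\in\{2,4\}$. The factors $T_2,T_3,T_4$ cancel in the cross-ratio, leaving
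$$\operatorname{cr}(\hat f_1,\hat f_2,\hat f_3,\hat f_4)=T_1\operatorname{cr}(f_1^*,f_2^*,f_3^*,f_4^*)\,T_1^{-1}.$$
The face of $f^*$ is a rectangle with the same side lengths as that of $f$. So this is the real cross-ratio of $f$.

*The Christoffel transform.* Applying (1) in both orientations gives $\Delta\hat f=\nu T'\omega T=\nu T\omega T'$. Therefore
$$\Delta(T^{-1})=T^{-1}(\Delta f-\Delta\hat f)\,T'^{-1}=\nu\delta\,(\Delta\hat f)^{-1}-\nu\omega,$$
which says that $\Delta\hat f^*=\delta\,(\Delta\hat f)^{-1}$. ∎

## 5. The regular polygon

**Lemma 4.** *Let $x_m=x_0e^{2\pi im/M}$ in the plane $E=x_0\mathbb C$, with $M\geq3$. All solutions of (7) have period $\rho M$ if and only if $\lambda|x_0|^2=1-s^2$ for some mode $(M,\rho,k)$. The solutions are then exactly $(X,u)=(xZ,u)$ with $Z,u$ as in (2), and*
$$u-\lambda\langle X,x\rangle=s^2a,\qquad u^2-\lambda|X|^2=K. \tag{11}$$

*Proof.* For now let $s^2$ denote the real number $1-\lambda|x_0|^2$. Put $\tau=\tan(\pi/M)$, so that $\Delta x=x^\circ\,2i\tau$. Write $X=xZ$ with $Z=\xi+i\eta$. By the product rule, the first equation of (7) becomes
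$$\Delta Z=2i\tau\,(u-Z)^\circ.$$

That equation also gives $\Delta X\perp x^\circ$, so $\Delta\langle X,x\rangle=\langle X^\circ,\Delta x\rangle$. The second equation of (7) therefore says that
$$c=u-\lambda\langle X,x\rangle=u-(1-s^2)\xi$$
is constant. So (7) is equivalent to
$$\Delta\xi=2\tau\eta^\circ,\qquad \Delta\eta=2\tau\,(c-s^2\xi^\circ).$$

If $s^2\le0$, there are unbounded solutions with $c=0$. For $s^2=0$, take $\xi=2\tau m$ and $\eta=1$. For $s^2=-\sigma^2$ with $\sigma>0$, each step multiplies $\eta+\sigma\xi$ by $(1+\sigma\tau)/(1-\sigma\tau)$, which has modulus greater than $1$. (The case $\sigma\tau=1$ is the excluded case $\nu\delta=1$.)

If $s>0$, put $a=c/s^2$ and $\zeta=s(\xi-a)-i\eta$. The system becomes $\Delta\zeta=2is\tau\zeta^\circ$, that is,
$$\zeta_{m+1}=\frac{1+is\tau}{1-is\tau}\,\zeta_m=e^{2i\beta}\zeta_m,\qquad \tan\beta=s\tau,\quad 0<\beta<\frac\pi2.$$
This rotation has period $\rho M$ exactly when $\beta=k\pi/\rho M$ for an integer $k$ with $0<k<\rho M/2$. Here $k\neq\rho$ because $\lambda\neq0$.

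Writing $\zeta_m=sb\,e^{i\theta_m}$ gives (2). The first identity in (11) is the definition of $a$. For the second, substitute (2) in $u^2-\lambda|X|^2=u^2-(1-s^2)|Z|^2$. ∎

## 6. Proof of Theorem 2

**(a)** The Darboux condition depends only on the product $\nu\delta$. So we may apply Proposition 3 with the label $|\Delta x|^2$, with $\lambda=4A\nu/p^2$, and with $y$ the single point $0$. Then $Y$ and $v$ are constants, and Lemma 4 gives sufficiency and the formula.

Conversely, suppose that all transforms have period $\rho M$. Given a solution of (7) with $u^2-\lambda|X|^2>0$, choose a small $Y\ne0$ and a real $v$ satisfying (9). The resulting transform has $\mathbb C$-component $-2Y/(u+v)$. So $u$, and then $X$, has period $\rho M$. Such solutions form a nonempty open subset of the solution space, so they span it. Now apply Lemma 4.

**(b)** The vertices of each face form an isosceles trapezoid. Its cross-ratio is real and depends only on $n$, so $f$ is isothermic with the stated label on $m$-edges. Each $m$-line is a translate of a polygon as in (a), with $A=1$. Apply (a) and Theorem 1.

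**(c)** Apply Proposition 3 with $y_n=iq_n$ and $\lambda=1-s^2=-\kappa^2$. Lemma 4 solves (7). Write $Y=C+ir$ with $C,r$ real. Then (8) says that $C$ is constant and
$$\Delta(v\pm\kappa r)=\pm\kappa\,\Delta q\,(v\pm\kappa r)^\circ.$$
Hence $v\pm\kappa r=2B_\pm R_n^{\pm1}$. The stated reality conditions on $B_\pm$ say that $v$ and $r$ are real. Finally $v^2+\lambda|Y|^2=4B_+B_--\kappa^2C^2$, so (9) is the stated constraint, and $\operatorname{Re}\hat f=-2C/w$.

**(d)** Now $T=-2W/w$ is imaginary, and $\nu|T|^2=(u-v)/w$ by (10). So $(\nu T)^{-1}=2W/(u-v)$, and $\hat f^*$ lies in $\mathbb R^3$. Since $f-f^*=2x$,
$$\hat f-f^*=2x-\frac{2W}{w},\qquad \hat f-\hat f^*=2x-\frac{4uW}{\lambda|W|^2}.$$
Take squared norms, using (10) and the identity $u-\lambda\langle W,x\rangle=s^2a$ from (11):
$$|\hat f-f^*|^2=4-\frac1\nu+\frac{8s^2a}{\lambda w},\qquad |\hat f-\hat f^*|^2=4+\frac{16\,s^2a\,u}{\lambda^2|W|^2}.$$
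The first identity shows that the selection condition is equivalent to $a=0$. The second shows that $\hat f$ then has constant mean curvature $\frac12$.

If $k<\rho$, then $0<\nu<\frac14$ and $4-1/\nu<0$, so the condition cannot hold.

If $k>\rho$ and $a=0$, the constraint in (c) is $4B_+B_-=\kappa^2s^2b^2$. For $b=0$, formula (3) gives $f\pm2i/\kappa$. Otherwise scale $b,B_+,B_-$ so that $b=1$, and write $B_\pm=\frac12\kappa sB^{\pm1}$. This gives (4), whose numerator never vanishes because $\cos\theta_m-is\sin\theta_m\ne0$.

**(e)** We have $\lambda p^2=1-s^2$ and $-\lambda q^2=1-\tilde s^2$. The standing assumption holds, since $\nu\delta$ equals $(1-s^2)\sin^2(\pi/M)$ or $(1-\tilde s^2)\sin^2(\pi/N)$.

Lemma 4 solves (7), and with $-\lambda$ in place of $\lambda$ it solves (8). Condition (9) becomes $K=\tilde K$. So Proposition 3 gives (5) and isothermicity, and both periods are visible in the formula. By (10) and (11),
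$$|\hat f|^2-1=\frac{4}{\lambda w}\Big(u-\lambda\langle X,x\rangle-v-\lambda\langle Y,y\rangle\Big)=\frac{4\,(s^2a-\tilde s^2\tilde a)}{\lambda w}.$$
This proves the last assertion. ∎

## 7. Remarks

**1. The assumption $\nu\delta\ne1$ is necessary in Theorem 1.** Take a circular cylinder with two rows $n=0,1$ at distance $h$. Choose $h$ so that $\nu=-1/h^2$ is none of the finitely many values in Theorem 2(a) with $A=\rho=1$. Put $\hat f_{m,0}=f_{m,1}$, and let $\hat f_{\cdot,1}$ be a Darboux transform of the polygon $f_{\cdot,1}$ that does not have period $M$. On $n$-edges the cross-ratio is automatically $1=\nu\delta$. So $\hat f$ is a Darboux transform in which only one of the two rows has period $M$.

**2. The range of $k$.** In [CLO] the integer $k$ is unrestricted. Since $s^2$ depends only on $\pm k$ modulo $\rho M$, our modes give all the same values except $s=1$ and $s=0$. The first means $\nu=0$. At the second, not all transforms close, by Theorem 2(a).

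**3. The selection condition.** The statement in [CLO] that no cmc transforms occur for $k<\rho$ combines the failure of the condition in (d) with the result of [HHP, §5] that cmc Darboux transforms must satisfy that condition. We do not reprove this necessity result, and none of our proofs uses it.

**4. Explicit tori in $S^3$.** For any angle $\chi$, take
$$a=\frac{\tilde s}{s},\qquad \tilde a=\frac{s}{\tilde s},\qquad b=\frac{\cos\chi}{ps},\qquad \tilde b=\frac{\sin\chi}{q\tilde s}.$$
Then $s^2a=\tilde s^2\tilde a$, and
$$K=\tilde s^2-\lambda\cos^2\chi=s^2+\lambda\sin^2\chi=\tilde K.$$
If $|\cos\chi|\ne p\tilde s$, then $|b|\neq a$, so $Z$ never vanishes. Thus (5) is an isothermic torus in $S^3$ for all phases $\gamma,\tilde\gamma$.

**5. The continuum limit.** As functions of the angle $2\pi m/M$, the expressions (2) depend on $M$ only through $s$, and $s\to k/\rho$ as $M\to\infty$. Substituting $k/\rho$ and $\tilde k/\tilde\rho$ for $s$ and $\tilde s$ in Theorem 2 gives the limiting parameters and radii of [CLO, §4.6].
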